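\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rr}{{\mathsf r}}
\newcommand{\tr}{{\mathsf t}}
\newcommand{\hh}{{\mathsf h}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\title{Sparse Potentials, Zero Modes and the Critical Volume Growth for Absolutely Continuous Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
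Let $V$ be a bounded real potential on $\R^d$ such that the unit neighbourhood of its support has volume growth $O(R^\alpha)$. If $\alpha<d-2$, then Cook's method shows that the absolutely continuous spectrum of $-\Delta+V$ contains $[0,\infty)$. We prove that the exponent $d-2$ is optimal for every $d\ge5$. For $d\ge6$ we construct a smooth potential which tends to zero, has volume growth $o(R^{d-2})$ and has purely singular continuous positive spectrum. For $d=4,5$ we obtain such potentials for every $\alpha>(d+1)/2$.
\end{abstract}

\section{Introduction}

We pursue three aims: 1.\ to determine how thin the support of a bounded potential on $\R^d$ must be to guarantee that the absolutely continuous spectrum of the Laplacian survives, 2.\ to decide what happens at the critical rate itself, 3.\ to identify the spectral type of the examples which mark the threshold. We reach the first aim for $d\ge5$, the second for $d\ge6$, and the third for all our examples.

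For a real $V\in L^\infty(\R^d)$ put $H_V=-\Delta+V$ and
\begin{equation}
\nu_V(R)=\big|\{x\in\R^d:\ |x|\le R,\ \dist(x,\supp V)\le1\}\big| .
\end{equation}
Essentially, $\nu_V(R)$ counts the unit cubes in the ball of radius $R$ which meet $\supp V$. The number to be determined is
\begin{equation}
\alpha_d=\sup\big\{\alpha:\ \nu_V(R)=O(R^\alpha)\mbox{ implies }[0,\infty)\subset\sigma_{ac}(H_V)\big\}.
\end{equation}
The classical bounds are
\begin{equation}\label{classical}
d-2\le\alpha_d\le d-1 .
\end{equation}
The lower bound comes from the method of Cook and Kuroda \cite{Co}, \cite{Ku}. For its use with sparse potentials and for related results see \cite{Kr}, \cite{HK}, \cite{MV}. The upper bound is obtained by rotating Pearson's sparse bumps \cite{Pe} about the origin.

For continuous $V\ge0$ the correct exponent is $d-1$, since then the finiteness of $\int V(1+|x|)^{1-d}dx$ suffices, cf.\ \cite{DK}, \cite{De}. Simon's $L^2$ conjecture \cite{Si2} would have given $d-1$ without a sign condition. Becker and Yang \cite{BY} have recently disproved that conjecture, even under a stronger weighted $L^2$ condition. A weighted $L^2$ bound does not restrict the support, however, and we know of no earlier improvement of \eqref{classical}. We prove
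\begin{equation}\label{result}
\alpha_d=d-2\quad\mbox{for }d\ge5,\qquad\quad 2\le\alpha_4\le\tfrac52 .
\end{equation}

The plan of the paper is this. In section 2 we attach to a spectral measure a defect $D(V)\ge0$ which vanishes exactly when the measure is singular on a given interval. We also provide two resolvent estimates which hold for arbitrary potentials.

Section 3 contains the objects which produce the exponent. Heuristically the mechanism is as follows. A potential well in $\R^n$, $n=d-1\ge5$, can have a positive square integrable zero mode. In a cell of large volume $v$, this mode has the same energy as the constant function and is coupled to it with strength $v^{-1/2}$. This is the effect behind the spatial search algorithm of Childs and Goldstone \cite{CG}. We use the well as the cross section of a radial tube of length $R$. A wave running along the tube transfers an amplitude of order $Rv^{-1/2}$ into it. Hence one tube of bounded thickness per area $R^2$ of the wave front is enough, and all tubes together have volume $R^{d-1}\cdot R^{-2}\cdot R=R^{d-2}$.

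Inside the tubes the wave can be reflected at negligible cost. In section 4 we construct weak one-dimensional mirrors whose phases are adapted to a given outgoing wave.

Section 5 is the central one. We combine tubes and mirrors to a potential $W_R$ and show for compactly supported $V$ and $f$ that
\[
\big(f,\,[(H_{V+W_R}-z)^{-1}-(H_V-z)^{-1}]\,f\big),\qquad z=E+i/R,
\]
stays away from zero as $R\to\infty$, for a definite proportion of the energies $E$. The proof uses an explicit trial function. In terms of a small parameter $\tau$, the main term has size $\tau^3$ and the errors have size $\tau^4$.

In section 6 we deduce that $W_R$ lowers the defect by a definite amount. We then add such potentials at rapidly growing distances, following the scheme of \cite{Pe} and the semicontinuity arguments of \cite{Si1}. This yields the main theorem \ref{main} and with it \eqref{result}.

The values of $\alpha_2,\alpha_3,\alpha_4$ are not determined by our method.

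\section{Spectral measures, outgoing solutions and resolvent estimates}

Throughout, $d=n+1\ge4$ and all potentials are real and bounded. We write $(u,v)=\int uv\,dx$, without complex conjugation. The resolvent of $H_V$ is symmetric with respect to this bilinear form.

Fix a real $f\in C_c^\infty(\R^d)$, $f\ne0$, and a compact interval $J\subset(0,\infty)$ of positive length. Let $\mu_V$ be the spectral measure of $H_V$ and $f$. For $\im z>0$ set
\[
F_V(z)=(f,(H_V-z)^{-1}f)=\int\frac{d\mu_V(E)}{E-z},\qquad S_V=\frac{F_V-i}{F_V+i}.
\]
Then $|S_V|<1$. We denote the boundary values, which exist and are finite almost everywhere, by $F_V(E)$ and $S_V(E)$. The defect is
\begin{equation}\label{defect}
D(V)=\int_J(1-|S_V(E)|^2)\,dE=\int_J\frac{4\im F_V(E)}{|F_V(E)+i|^2}\,dE .
\end{equation}
The absolutely continuous part of $\mu_V$ has density $\pi^{-1}\im F_V(E)$. Hence $D(V)=0$ if and only if $\mu_V$ is singular on $J$.

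\begin{lemma}\label{weak}
Let $V_j$ be uniformly bounded and $V_j\to V$ locally uniformly. Then $S_{V_j}\to S_V$ weakly in $L^2(J)$, and
\[
\limsup_j D(V_j)\le D(V),\qquad \limsup_j\,\sup_{E\in J}\mu_{V_j}(\{E\})\le\sup_{E\in J}\mu_V(\{E\}).
\]
\end{lemma}

\begin{proof}
The operators converge on the common core $C_c^\infty$, hence in the strong resolvent sense. Thus $\mu_{V_j}\to\mu_V$ weakly and $S_{V_j}(z)\to S_V(z)$ for $\im z>0$. The Poisson kernels span a dense subspace of $L^1(\R)$, so the boundary values converge weak-$*$ in $L^\infty(\R)$. The first inequality follows from the weak lower semicontinuity of the norm. The second holds because $E_j\to E$ implies $\limsup\mu_{V_j}(\{E_j\})\le\mu_V(\{E\})$.
\end{proof}

For $E\in J$ and a large parameter $R$ we shall always write
\begin{equation}\label{kappa}
k=\sqrt E,\qquad z=E+\frac iR,\qquad \kappa=\sqrt z=k+\frac{i}{2kR}+O(R^{-2}).
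\end{equation}
The next lemma collects standard facts, cf.\ \cite{DZ}, chapters 3 and 4.

\begin{lemma}\label{far}
Let $V\in C_c^\infty(\R^d)$. Then $F_V$ extends continuously to $J$, and $\mu_V$ has no atoms in $J$. There is a function $g_\kappa(\omega)$, holomorphic in $\kappa$ near $\sqrt J$ and jointly smooth in $\kappa$ and $\omega\in\Sph^n$, such that $u_0=(H_V-z)^{-1}f$ satisfies
\begin{equation}\label{asym}
r^{n/2}u_0(r\omega)=e^{i\kappa r}\big(g_\kappa(\omega)+O(1/r)\big),\qquad r\to\infty,
\end{equation}
uniformly in $\omega$, $E\in J$ and large $R$. Moreover, $\im F_V(E)=k\int_{\Sph^n}|g_k|^2d\omega$.
\end{lemma}

\begin{proof}
We have $u_0=(-\Delta-\kappa^2)^{-1}f_\kappa$, where $f_\kappa=f-Vu_0$ is supported in a fixed ball. The cut-off resolvent of $H_V$ continues meromorphically across the positive axis and has no poles on it, by Rellich's theorem and unique continuation. So $f_\kappa$ is holomorphic near $\sqrt J$. The asymptotics of the Hankel function in the free resolvent kernel give \eqref{asym} with
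\[
g_\kappa(\omega)=c_d\,\kappa^{(d-3)/2}\int e^{-i\kappa\omega\cdot x}f_\kappa(x)\,dx .
\]
The last assertion is Green's formula on a large ball for real $\kappa$.
\end{proof}

The following identity is the variational principle of scattering theory, cf.\ \cite{Ko}.

\begin{lemma}\label{var}
Let $u\in H^2(\R^d)$ and $e=(H_V-z)u-f$. Then
\[
F_V(z)=(f,u)-(u,e)+(e,(H_V-z)^{-1}e).
\]
\end{lemma}

\begin{proof}
Put $T=(H_V-z)^{-1}$. Then $Tf=u-Te$, and therefore $F_V(z)=(f,u)-(Tf,e)=(f,u)-(u-Te,e)$.
\end{proof}

The last term is at most $R\|e\|^2$ in modulus. For errors which depend smoothly on $E$ one can do much better on average. We call a family $e_R(E)\in L^2(\R^d)$ {\em slow} if $e_R=c_R\tilde e_R$, where $c_R(E)$ is a measurable scalar function, $|c_R|\le1$, and $\|\tilde e_R\|_{C^3(J,L^2)}\to0$ as $R\to\infty$.

\begin{lemma}\label{average}
Let $H_R$ be arbitrary self adjoint operators in $L^2(\R^d)$ and let $e_R$ be a finite sum of slow families. Then
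\[
R^{-1/2}\|(H_R-z)^{-1}e_R\|\quad\mbox{and}\quad(e_R,(H_R-z)^{-1}e_R)
\]
tend to zero in measure on $J$.
\end{lemma}

\begin{proof}
Extend each $\tilde e_R$ to a periodic function of $E$ with comparable $C^3$ norm and expand it in a Fourier series. This gives $e_R=\sum_m c_m(E)e_m$, where $|c_m|\le1$, the vectors $e_m$ do not depend on $E$, and $\sum_m\|e_m\|^{1/2}\to0$ as $R\to\infty$. By the spectral theorem,
\[
\int_\R\|(H_R-E-i/R)^{-1}e_m\|^2dE=\pi R\|e_m\|^2 .
\]
Minkowski's inequality now gives the first assertion.

The function $(e_m,(H_R-z)^{-1}e_l)$ is the Cauchy transform of a measure of total variation at most $\|e_m\|\|e_l\|$. By Kolmogorov's weak type inequality,
\[
\int_J|(e_m,(H_R-z)^{-1}e_l)|^{1/2}dE\le C\|e_m\|^{1/2}\|e_l\|^{1/2}
\]
with $C$ depending only on $J$. Summation over $m,l$ gives the second assertion.
\end{proof}

\section{Zero modes of transversal operators}

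We first fix the parameters. Let $0<\tau\le1$. If $n\ge5$, let $K\ge1$ be a constant and
\begin{equation}\label{par1}
N=2,\qquad \rho=(\tau K^2/R)^{2/n},\qquad\beta=1 .
\end{equation}
If $n=3,4$, fix $0<\delta\le\frac1{10}$ and an integer $N>1/\delta$, and let
\begin{equation}\label{par2}
K=R^\delta,\qquad\rho=K(\tau R^{-1}\log R)^{1/2},\qquad\beta=\rho^{2-n/2}/\log R .
\end{equation}
In both cases put
\[
\lambda=\rho R/K,\qquad\gamma=\beta\rho^{n/2-2},\qquad\rho_1=\rho\log R .
\]
Thus $\gamma=\rho^{n/2-2}$ in the first case and $\gamma=1/\log R$ in the second.

From now on $c$ and $C$ denote positive constants which depend {\em only on $d$, $J$ and $\delta$}. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $R\to\infty$. They, and the meaning of ``large $R$'', may depend on all fixed data, in particular on $\tau$.

The definitions give $\lambda\to\infty$, $\rho_1\to0$, $R^{-1}\le\beta\le1$ for large $R$, and
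\begin{equation}\label{scale}
\lambda^2\gamma=\tau R,
\end{equation}
\begin{equation}\label{small}
\gamma^2\!\int_\rho^1\! s^{3-n}ds\le C,\quad
\gamma^2\!\int_{\rho_1/2}^1\! s^{3-n}ds\to0,\quad
\frac{\rho_1^{n-2}}{\gamma}\to0,\quad
K\rho_1^{n/2}\log R\to0 .
\end{equation}
Let $B_s$ be the ball of radius $s$ about $0$ in $\R^n$.

\begin{lemma}\label{flat}
For large $R$ there exist real radial functions $U,\phi,\theta,\zeta\in C_c^\infty(B_1)$ with the following properties, where $h=-\Delta+U$ and $\|\cdot\|$ is the norm of $L^2(B_1)$.

{\bf a)} $\supp U\subset\overline{B_\rho}$, $\ |U|\le C\rho^{-2}\beta^{-2/N}$, $\ \supp\zeta\subset B_{\rho_1}$, $\ 0\le\zeta\le1$.

{\bf b)} $c\le\|\phi\|\le C$, while $\|\theta\|$, $\|\zeta\|$ and $\|(1-\zeta)\phi\|$ tend to zero.

{\bf c)} $\|h\phi\|\le C\gamma$ and $h(1+\theta)=\gamma\zeta\phi$.

{\bf d)} $\|y\cdot\nabla\phi\|+\|y\cdot\nabla\theta\|\le C$.
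\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_1)$ be radial with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$. Let $G_0(y)=|y|^{2-n}/((n-2)|\Sph^{n-1}|)$, and let $G_1$ be a smooth positive radial function which equals $G_0$ outside $B_1$. Define
\[
\varphi(y)=\rho^{-n/2}(\eta^N+\beta G_1)(y/\rho),\qquad U=\Delta\varphi/\varphi,\qquad\zeta(y)=\eta(y/\rho_1).
\]
Then $h\varphi=0$. Outside $B_\rho$ we have $\varphi=\gamma G_0$, so $U=0$ there. The bound for $U$ follows from $|\Delta\eta^N|\le C\eta^{N-2}\le C(\eta^N+\beta)\beta^{-2/N}$. This proves a).

Put $M=\int\zeta\varphi^2$ and $\phi=-\eta\varphi/M$. On $B_\rho$ we have $\varphi\le C\rho^{-n/2}$, and on $B_{\rho/2}$ we have $\varphi\ge\rho^{-n/2}$. Together with \eqref{small} this shows that $M$, $\|\varphi\|$ and $\|\phi\|$ lie between $c$ and $C$, that $\|y\cdot\nabla\varphi\|\le C$, and that $\|(1-\zeta)\phi\|\to0$. The function $h\phi=(\varphi\Delta\eta+2\nabla\eta\cdot\nabla\varphi)/M$ is supported in $\frac12\le|y|\le1$, so $\|h\phi\|\le C\gamma$.

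To construct $\theta$, define a radial function $v(s)$, $s=|y|$, by
\[
|\Sph^{n-1}|\,s^{n-1}\varphi^2v'=\frac\gamma M\int_{B_s}\zeta\varphi^2,\qquad v(\rho_1)=\frac1{\varphi(\rho_1)} .
\]
Then $\operatorname{div}(\varphi^2\nabla v)=\gamma M^{-1}\zeta\varphi^2$ on $\R^n$. Hence $v$ is smooth and
\[
h(\varphi v)=-\varphi^{-1}\operatorname{div}(\varphi^2\nabla v)=\gamma\zeta\phi .
\]
For $s\ge\rho_1$ we have $|\Sph^{n-1}|s^{n-1}\varphi'=-\gamma$, hence $v'=(1/\varphi)'$ and $\varphi v=1$. So $\theta=\varphi v-1$ is supported in $\overline{B_{\rho_1}}$, and c) holds.

Finally, $\varphi\ge c\gamma(\rho+s)^{2-n}$ and $\int_{B_s}\zeta\varphi^2\le C\min\{1,(s/\rho)^n\}$. Therefore $0\le v'\le C(\rho+s)^{n-3}/\gamma$, and
\[
|v|+s|v'|\le C\rho_1^{n-2}/\gamma\quad\mbox{on }B_{\rho_1}.
\]
By \eqref{small}, $\|\theta\|\to0$ and $\|y\cdot\nabla\theta\|\to0$. This completes b) and d).
\end{proof}

We transplant these functions to the cap of radius $1/\lambda$ about a point $\omega_0\in\Sph^n$ by setting $s=\lambda\dist(\omega,\omega_0)$, and keep their names. On the cap we use
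\[
(\psi,\psi')_*=\lambda^n\int_{\rm cap}\psi\psi'\,d\omega,\qquad\|\psi\|_*^2=(\psi,\overline\psi)_*,\qquad\hh=-\Delta_{\Sph^n}+\lambda^2U .
\]

\begin{coro}\label{cap}
The statements \ref{flat}.b hold for $\|\cdot\|_*$. Moreover, for large $R$,
\begin{equation}\label{cap1}
\|\hh\phi\|_*\le C\tau R,\qquad\|\hh(1+\theta)-\tau R\phi\|_*=o(R),
\end{equation}
\begin{equation}\label{cap2}
(1+\theta,\phi)_*=o(1),\qquad(1+\theta,\hh\phi)_*=\tau R\|\phi\|_*^2+o(R),
\end{equation}
\begin{equation}\label{cap3}
R^{-2}\lambda^2|U|\le CK^{-2}\beta^{-2/N}\le C .
\end{equation}
\end{coro}

\begin{proof}
We have $\lambda^nd\omega=(1+O(\lambda^{-2}))\,dy$. On radial functions,
\[
\Delta_{\Sph^n}-\lambda^2\Delta_y=(n-1)\big(\lambda\cot(s/\lambda)-\lambda^2/s\big)\partial_s ,
\]
and the coefficient is bounded by $Cs$. So \eqref{cap1} follows from \ref{flat} and \eqref{scale}. For the first part of \eqref{cap2} write $\phi=\zeta\phi+(1-\zeta)\phi$ and use \ref{flat}.b. For the second part move $\hh$ to the first factor, which is allowed since $\phi$ has compact support in the cap. Finally, \eqref{cap3} follows from \ref{flat}.a.
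\end{proof}

\section{One-dimensional mirrors with prescribed phase}

Let $b\in C^\infty(\R)$ be real and supported in $[0,X]$. For $k>0$ let $e^{ikx}+q_b(x,k)$ be the solution of $-\psi''+b\psi=k^2\psi$ with
\[
q_b=\rr_b(k)e^{-ikx}\quad(x\le0),\qquad q_b=(\tr_b(k)-1)e^{ikx}\quad(x\ge X).
\]
Recall that $|\rr_b|^2+|\tr_b|^2=1$ and $\tr_b\ne0$.

\begin{lemma}\label{hol}
For fixed $X$, the functions $\rr_b$, $\tr_b$ and $q_b(x,\cdot)$ extend to bounded holomorphic functions on a neighbourhood of $\sqrt J$. The neighbourhood and the bound are uniform for $|b|\le1$ and $0\le x\le X$.
\end{lemma}

\begin{proof}
The solution which equals $e^{ikx}$ for $x\ge X$ is entire in $k$, and locally uniformly bounded in $C^1([0,X])$. Its coefficient of $e^{ikx}$ for $x\le0$ is $1/\tr_b$. This coefficient has modulus at least $1$ for real $k$, hence at least $\frac12$ on a uniform neighbourhood of $\sqrt J$. Divide by it.
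\end{proof}

\begin{prop}\label{mirror}
There is $\tau_1>0$, depending only on $J$, with the following property. Let $0<\tau\le\tau_1$ and $0<\eps_1\le1$, let $G(k,\omega)$ be continuous on $\sqrt J\times\Sph^n$, and let $J_1\subset J$ be measurable. Then there exist $X>0$, smooth real potentials $b_\omega$, $\omega\in\Sph^n$, supported in $[0,X]$ with $|b_\omega|\le\eps_1$, a set $J_0\subset J_1$ with $|J_0|\ge c|J_1|$, and numbers $\vartheta(k)$ of modulus one such that for all $k^2\in J_0$ and all $\omega$
\begin{equation}\label{phase}
|\rr_{b_\omega}(k)|\le C\tau,\qquad
\re\big(\vartheta(k)\,G(k,\omega)\,\rr_{b_\omega}(k)\big)\ge\frac{\tau}{8k}\big(|G(k,\omega)|-\eps_1\big).
\end{equation}
\end{prop}

\begin{proof}
Fix $P\in C_c^\infty((0,1))$ with $P\ge0$ and $\int P=1$, and put $\widehat P(t)=\int P(x)e^{itx}dx$. Let $\Lambda\ge1$ and $\ell\ge1$ be large. Let $k_1,k_2,\dots$ be the points of $(\Lambda/\ell){\mathbb Z}$ in $\sqrt J$. There are at most $C\ell$ of them. Put
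\[
b_l(x)=\frac\tau\ell P\Big(\frac x\ell\Big)\cos(2k_lx),\qquad D_l=1+\ell|k-k_l|\le C\ell\quad(k\in\sqrt J).
\]

{\bf 1.} We compute the reflection coefficient $\rr_l$ of $b_l$. Write the scattering solution as $\psi=a_+e^{ikx}+a_-e^{-ikx}$ with $\psi'=ik(a_+e^{ikx}-a_-e^{-ikx})$. The quantity $|a_+|^2-|a_-|^2$ is a positive constant. Hence $\xi=a_-/a_+$ satisfies $|\xi|<1$, and
\[
\xi(x)=\frac1{2ik}\int_x^\infty b_l\,\big(e^{2iky}+2\xi+\xi^2e^{-2iky}\big)\,dy,\qquad\rr_l=\xi(0).
\]
In particular $\int|\xi'|\le C\tau$. One integration by parts shows that, over any interval,
\[
\Big|\int b_le^{\pm2iky}dy\Big|\le\frac{C\tau}{D_l},\qquad\Big|\int b_l\,dy\Big|\le\frac{C\tau}\ell .
\]
Integrating by parts against $\xi$ and $\xi^2$, we bound the second term in the integral equation by $C\tau^2/\ell$ and the third by $C\tau^2D_l^{-1}\sup|\xi|$. This gives first $\sup|\xi|\le C\tau/D_l$ and then
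\begin{equation}\label{born}
\Big|\rr_l-\frac{\tau}{4ik}\widehat P(2\ell(k-k_l))\Big|\le C\Big(\frac\tau{\ell^2}+\frac{\tau^2}\ell+\frac{\tau^3}{D_l^2}\Big).
\end{equation}
Call $k$ good if $|k-k_m|\le1/(20\ell)$ for some $m$. In that case $|\widehat P(2\ell(k-k_m))-1|\le\frac1{10}$. Moreover, \eqref{born} and the decay of $\widehat P$ give
\begin{equation}\label{others}
\sum_{l\ne m}|\rr_l|\le C\tau(\Lambda^{-2}+\ell^{-1}+\tau),\qquad\Sigma:=\sum_l|\rr_l|\le C\tau .
\end{equation}

{\bf 2.} We place the $b_l$ one behind the other. Choose $t_l(\omega)\in[0,\pi/k_l]$ such that
\[
e^{2ik_lt_l(\omega)}G(k_l,\omega)=|G(k_l,\omega)| ,
\]
and put $b_\omega(x)=\sum_lb_l(x-x_l-t_l(\omega))$. Here $0\le x_1<x_2<\dots$ do not depend on $\omega$ and are so far apart that the summands are supported in disjoint intervals, in this order.

A translation by $x_0$ multiplies $\rr$ by $e^{2ikx_0}$ and does not change $\tr$. Across a scatterer with coefficients $\rr,\tr$, the values $\xi_-$ on the left and $\xi_+$ on the right are related by
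\[
\xi_-=\frac{\rr+u\xi_+}{1+\overline\rr u\xi_+},\qquad u=\tr/\overline\tr .
\]
This is seen by combining the scattering solution with its complex conjugate. It follows that $|\xi_-|\le|\rr|+|\xi_+|$ and $|\xi_--\rr-u\xi_+|\le|\rr||\xi_+|$. By induction from right to left,
\[
\Big|\rr_{b_\omega}-\sum_l\vartheta_l(k)e^{2ikt_l(\omega)}\rr_l\Big|\le\Sigma^2,
\]
where $|\vartheta_l|=1$ and $\vartheta_l$ does not depend on $\omega$. For good $k$, \eqref{born} and \eqref{others} now yield
\[
\rr_{b_\omega}(k)=\frac{\tau}{4ik}\,\vartheta_m(k)\,e^{2ik_mt_m(\omega)}(1+\epsilon),\qquad|\epsilon|\le\tfrac1{10}+C(\Lambda^{-2}+\ell^{-1}+\tau).
\]

{\bf 3.} Fix $\Lambda$ and $\tau_1$, depending only on $J$, such that $|\epsilon|\le\frac12$ for large $\ell$. Take $\ell$ so large that $|b_\omega|\le\eps_1$ and $|G(k,\omega)-G(k_m,\omega)|\le\eps_1/4$ for good $k$. Then \eqref{phase} holds for good $k$ with $\vartheta=i\overline{\vartheta_m}$. As $\ell\to\infty$, the indicator function of the good set tends weakly to the constant $1/(10\Lambda)$. So $J_0=\{k^2\in J_1:\ k\mbox{ good}\}$ has measure at least $|J_1|/(20\Lambda)$ for large $\ell$.
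\end{proof}

\section{Variation of the resolvent under a sparse perturbation}

We write $\nu_W(\infty)$ for the total volume of the unit neighbourhood of $\supp W$.

\begin{theorem}\label{step}
There are $\tau_0,c_0>0$, depending only on $d,J,\delta$, with the following property. Let $0<\tau\le\tau_0$, let the parameters be as in section 3, and let $V\in C_c^\infty(\R^d)$. Suppose that $\im F_V\ge\eps$ on a measurable set $J_1\subset J$, where $0<\eps\le1$. Then there exist a set $J_0\subset J_1$ with $|J_0|\ge c_0|J_1|$ and, for large $R$, potentials $W_R\in C_c^\infty(\R^d)$ supported in $|x|\ge R-1$ such that
\begin{equation}\label{cost}
|W_R|\le CK^{-2}\beta^{-2/N}+\eps,\qquad\nu_{W_R}(\infty)\le C\tau^{-1}(K\lambda)^nR,
\end{equation}
and such that
\begin{equation}\label{jump}
|F_{V+W_R}(E+i/R)-F_V(E)|\ge c_0\tau^3\eps
\end{equation}
holds for all $E\in J_0$ outside a set whose measure tends to zero as $R\to\infty$.
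\end{theorem}

The proof takes up the rest of this section. We define $W_R$, write down a trial function, sort its error into three parts and apply \ref{var}.

Let $g$ be as in \ref{far}. Apply \ref{mirror} with $G=g_k(\omega)^2$ and $\eps_1=c_1\eps$, where $c_1\le1$ is a small constant depending only on $d$ and $J$. This fixes $X$, $b_\omega$ and $J_0$, independently of $R$.

Let $\{\omega_j\}$ be a maximal $2/\lambda$-separated subset of $\Sph^n$. The open caps of radius $1/\lambda$ about the $\omega_j$ are disjoint, so there are at most $C\lambda^n$ of them. On each cap we have the functions $U,\phi,\theta,\zeta$ of \ref{cap}. Put
\[
A=\tau^{-1/d},\qquad b_j(r)=b_{\omega_j}(r-2R).
\]
We assume $\tau_0\le\tau_1$ so small that $A\ge4$. Let $\chi(r)$ be smooth with $0\le\chi\le1$, $\chi=1$ on $[R,AR]$, $\supp\chi\subset[R-1,AR+1]$ and $|\chi'|+|\chi''|\le C$. Define $W=W_R$ by
\begin{equation}\label{W}
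W(r\omega)=\chi(r)\,r^{-2}\lambda^2U(\omega)+b_j(r)\zeta(\omega)
\end{equation}
for $\omega$ in the $j$-th cap, and $W=0$ elsewhere.

The first bound in \eqref{cost} follows from \eqref{cap3}. The first term of \eqref{W} is supported within the angle $\rho/\lambda=K/R$ of $\omega_j$. The unit neighbourhood of its support therefore has volume at most $CA^dK^nR=C\tau^{-1}K^nR$. For the second term the corresponding volume is $O((K\log R)^n)$. Summation over $j$ proves \eqref{cost}.

\medskip
We represent functions on $\R^d$ as $u=r^{-n/2}\Psi(r,\omega)$. This preserves the norm and the bilinear form if we use the measure $dr\,d\omega$. Outside $\supp V$, the operator $H_{V+W}-z$ becomes
\[
L=-\partial_r^2-\kappa^2+r^{-2}(-\Delta_{\Sph^n}+c_n)+W,\qquad c_n=n(n-2)/4 .
\]
Let $\Psi_0$ represent $u_0=(H_V-z)^{-1}f$. Put $g_j=g_\kappa(\omega_j)$, and let $q_j,\rr_j,\tr_j$ be the scattering data of $b_{\omega_j}$ at $\kappa$, cf.\ \ref{hol}. The amplitude of the wave inside a tube will be
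\begin{equation}\label{a}
a(r)=\frac{\tau R}{2i\kappa}\int_0^r\frac{\chi(t)}{t^2}\,dt,\qquad|a|\le C\tau,\qquad a_*:=a(2R)=\frac{\tau}{4i\kappa}+o(1).
\end{equation}
Choose smooth functions $\sigma_\pm(r)$ with values in $[0,1]$ and $R|\sigma_\pm'|+R^2|\sigma_\pm''|\le C$. We require that $\sigma_-$ equals $0$ for $r\le R$ and $1$ for $r\ge3R/2$, and that $\sigma_+$ equals $1$ for $r\le(A-1)R$ and $0$ for $r\ge AR$. Define
\[
\psi_j(r)=\sigma_+(r)\big[a(r)e^{i\kappa r}+a_*e^{2i\kappa R}\sigma_-(r)\,q_j(r-2R)\big].
\]
The trial function $u\in H^2(\R^d)$ is represented by
\begin{equation}\label{trial}
\Psi=\Psi_0+g_jv_j,\qquad v_j=\chi e^{i\kappa r}\theta+\psi_j\phi,
\end{equation}
over the $j$-th cap, and by $\Psi_0$ elsewhere.

Unless stated otherwise, the estimates below are for $E\in J_0$ and large $R$, uniformly in $E$ and $j$. On the mirror interval $[2R,2R+X]$ we have $\psi_j=O(1)$. Outside this interval,
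\begin{equation}\label{split}
\psi_j=a_j(r)e^{i\kappa r}+p_j\,\sigma_-(r){\bf 1}_{\{r<2R\}}e^{-i\kappa r},\qquad p_j=a_*\rr_je^{4i\kappa R}.
\end{equation}
Here $a_j=a$ to the left of the mirror and $a_j=\sigma_+(a+a_*(\tr_j-1))$ to the right. So $|a_j|\le C\tau$ and $a_j'=O(1/R)$. By \eqref{phase}, $|p_j|\le C\tau^2$. By \eqref{kappa}, $|e^{i\kappa r}|\le e^{-cr/R}$ for all $r$, and $|e^{-i\kappa r}|\le C$ for $r\le2R$.

The equation for $q_j$ and the identity $2i\kappa a'=\tau R\chi r^{-2}$ give
\begin{equation}\label{ode}
-\psi_j''-\kappa^2\psi_j+b_j\psi_j=-\tau R\chi r^{-2}e^{i\kappa r}+2i\kappa p_j\sigma_-'e^{-i\kappa r}+\psi_j^\sharp+\psi_j^\flat .
\end{equation}
The function
\[
\psi_j^\flat=\big(b_j(a-a_*)-\sigma_+a''\big)e^{i\kappa r}-p_j\sigma_-''e^{-i\kappa r}
\]
has norm $O(1/R)$ in $L^2(dr)$. The function $\psi_j^\sharp$ collects the terms containing $1-\sigma_+$, $\sigma_+'$ or $\sigma_+''$. It is supported in $[(A-1)R,AR+1]$ and satisfies $|\psi_j^\sharp|\le CR^{-1}e^{-cr/R}$. Hence
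\begin{equation}\label{outer}
\int|\psi_j^\sharp|\,dr+R\int|\psi_j^\sharp|^2dr\le Ce^{-cA}\le C\tau^4 .
\end{equation}
We put
\[
\Gamma=\lambda^{-n}\sum_j|g_j|^2=O(1).
\]

\begin{lemma}\label{errors}
The error $e=(H_{V+W}-z)u-f$ has a decomposition $e=e^{(0)}+e^{(1)}+e^{(2)}$, with all parts supported over the caps and in $R-1\le r\le AR+1$, such that the following holds.

{\bf a)} Over the $j$-th cap, $e^{(0)}$ is represented by $g_je_j$, where
\[
e_j=r^{-2}\psi_j\,\hh\phi+\big(2i\kappa p_j\sigma_-'e^{-i\kappa r}+\psi_j^\sharp\big)\phi .
\]
We have $R\|e^{(0)}\|^2\le C\tau^4\Gamma+o(1)$ and $\int\|e_j\|_*\,dr=O(1)$.

{\bf b)} $\|e^{(1)}\|=o(R^{-1/2})$.

{\bf c)} $e^{(2)}$ is a sum of three slow families on $J$, each supported in a spherical shell of bounded thickness.
\end{lemma}

\begin{proof}
Over the $j$-th cap, $e$ is represented by
\[
W\Psi_0+g_jLv_j=W(\Psi_0-g_je^{i\kappa r})+g_j(We^{i\kappa r}+Lv_j).
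\]
There we have
\[
L=-\partial_r^2-\kappa^2+r^{-2}(\hh+c_n)+b_j\zeta-(1-\chi)r^{-2}\lambda^2U .
\]
Using $\hh1=\lambda^2U$ and \eqref{ode}, we find $We^{i\kappa r}+Lv_j=e_j+e_j'+e_j''$ with
\begin{align*}
e_j'&=\chi r^{-2}e^{i\kappa r}\big(\hh(1+\theta)-\tau R\phi\big)+c_nr^{-2}v_j+\psi_j^\flat\phi-(1-\chi)r^{-2}\lambda^2U\psi_j\phi,\\
e_j''&=b_j\big(e^{i\kappa r}\zeta(1+\theta)-\psi_j(1-\zeta)\phi\big)-e^{i\kappa r}\big(\chi''+2i\kappa\chi'+\chi(1-\chi)r^{-2}\lambda^2U\big)\theta .
\end{align*}
We let $e^{(1)}$ consist of $g_je_j'+W(\Psi_0-g_je^{i\kappa r})$ and $e^{(2)}$ of $g_je_j''$. The squared norm of a function supported over the caps is $\lambda^{-n}\sum_j\int\|\cdot\|_*^2\,dr$.

a) Outside the mirror interval, \eqref{cap1} and \eqref{split} give $\|r^{-2}\psi_j\hh\phi\|_*\le C\tau^2Rr^{-2}$. On that interval this norm is $O(1/R)$. The term with $\sigma_-'$ has norm at most $C\tau^2/R$ and is supported in $[R,2R]$. Together with \eqref{outer} this proves a).

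b) By \eqref{cap1}, the first two terms of $e_j'$ have $\|\cdot\|_*$-norm $o(1/R)$ on an interval of length $O(R)$. The third term has total norm $O(1/R)$. So has the fourth, by \eqref{cap3}, since it is supported in $[R-1,R]$ where $\psi_j=O(1/R)$.

On $\supp W$ we have $\dist(\omega,\omega_j)\le\rho_1/\lambda=KR^{-1}\log R$. By \eqref{asym}, $\Psi_0-g_je^{i\kappa r}=O(KR^{-1}\log R)$ there. The $dr\,d\omega$-measure of $\supp W$ is $O(\rho_1^nR)$. So the remaining term has norm $O(R^{-1/2}K\rho_1^{n/2}\log R)$, which is $o(R^{-1/2})$ by \eqref{small}.

c) The function $e_j''$ is supported within bounded distance of the three radii $r_0=R,\,2R,\,AR$. Near each of them take out the scalar factor $e^{i\kappa r_0}$. What remains is a combination of $\zeta(1+\theta)$, $(1-\zeta)\phi$, $\theta$ and $r^{-2}\lambda^2U\theta$. These functions do not depend on $E$, and their $\|\cdot\|_*$-norms tend to zero. By \ref{far}, \ref{hol} and \eqref{a}, their coefficients and the $g_j$ are holomorphic in $\kappa$ on a fixed neighbourhood of $\sqrt J$, with bounds independent of $j$ and $R$. This proves c).
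\end{proof}

\begin{lemma}\label{signal}
For $E\in J_0$,
\[
\Big|(u,e)-\frac{\tau^2e^{4i\kappa R}}{8i\kappa}\,\|\phi\|_*^2\,\lambda^{-n}\sum_jg_j^2\rr_j\Big|\le C\tau^4\Gamma+o(1).
\]
\end{lemma}

\begin{proof}
The norm of $\Psi(r,\cdot)$ in $L^2(\Sph^n)$ is $O(1)$ for $r\ge R-1$. So \ref{errors} gives $(u,e^{(1)}+e^{(2)})=o(1)$. Over the $j$-th cap,
\[
\big\|\Psi-g_j\big(e^{i\kappa r}(1+\theta)+\psi_j\phi\big)\big\|_*=o(1)
\]
uniformly for $r\ge R-1$. Hence $(u,e)=\lambda^{-n}\sum_jg_j^2\Pi_j+o(1)$, where
\[
\Pi_j=\int\big(e^{i\kappa r}(1+\theta)+\psi_j\phi,\ e_j\big)_*\,dr .
\]
By \eqref{outer}, $\psi_j^\sharp$ contributes at most $C\tau^4$ to $\Pi_j$. The rest of $\Pi_j$ is the sum of
\begin{align*}
I_1&=(1+\theta,\hh\phi)_*\int r^{-2}e^{i\kappa r}\psi_j\,dr, &
I_2&=(\phi,\hh\phi)_*\int r^{-2}\psi_j^2\,dr,\\
I_3&=2i\kappa p_j(1+\theta,\phi)_*\int\sigma_-'\,dr, &
I_4&=2i\kappa p_j\|\phi\|_*^2\int\sigma_-'e^{-i\kappa r}\psi_j\,dr .
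\end{align*}
The mirror interval contributes $O(1/R)$ to these expressions. Outside it we insert \eqref{split}. Every resulting term which contains $e^{\pm2i\kappa r}$ has an amplitude whose supremum and total variation are $O(1/R)$. Its integral is therefore $O(1/R)$, by partial integration.

It remains to collect the terms without oscillation. Using \eqref{cap1}, \eqref{cap2} and $\tau Rr^{-2}=2i\kappa a'$ on $[R,2R]$, we obtain
\begin{align*}
I_1&=2i\kappa p_j\|\phi\|_*^2\int_R^{2R}a'\sigma_-\,dr+o(1), &
|I_2|&\le C\tau^4+o(1),\\
I_4&=2i\kappa p_j\|\phi\|_*^2\int_R^{2R}a\,\sigma_-'\,dr+o(1), &
I_3&=o(1).
\end{align*}
Thus $I_1+I_4=2i\kappa\,a_*p_j\|\phi\|_*^2+o(1)$. Now insert $a_*$ and $p_j$ from \eqref{a} and \eqref{split}.
\end{proof}

We can now prove \eqref{jump}. Since $u=u_0$ on $\supp f$, lemma \ref{var} gives
\begin{equation}\label{diff}
F_{V+W}(z)-F_V(z)=-(u,e)+(e,Te),\qquad T=(H_{V+W}-z)^{-1}.
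\end{equation}
Put $\hat e=e^{(0)}+e^{(1)}$. Since $\|T\|\le R$,
\[
|(e,Te)|\le R\|\hat e\|^2+2\|\hat e\|\,\|Te^{(2)}\|+|(e^{(2)},Te^{(2)})| .
\]
By \ref{errors}, the first term is at most $C\tau^4\Gamma+o(1)$. In particular $\|\hat e\|=O(R^{-1/2})$. By \ref{average}, the other two terms then tend to zero in measure on $J_0$.

The caps of radius $2/\lambda$ about the $\omega_j$ cover the sphere. So \ref{far} gives
\[
\Gamma\ge c\int|g_k|^2d\omega-o(1)\ge c'\eps\qquad(E\in J_1),
\]
with $c'$ depending only on $d$ and $J$. By \eqref{phase}, if $c_1$ was chosen small enough,
\[
\Big|\lambda^{-n}\sum_jg_j^2\rr_j\Big|\ge\frac\tau{8k}(\Gamma-Cc_1\eps)-o(1)\ge c\tau\Gamma .
\]
Finally $|e^{4i\kappa R}|\ge c$ and $\|\phi\|_*\ge c$. Therefore \eqref{diff} and \ref{signal} yield
\[
|F_{V+W}(z)-F_V(z)|\ge(c\tau^3-C\tau^4)\Gamma-\epsilon_R(E),\qquad E\in J_0,
\]
where $\epsilon_R\to0$ in measure. Choose $\tau_0$ with $C\tau_0\le c/2$. Since $F_V(z)\to F_V(E)$ uniformly on $J$, we obtain \eqref{jump}. Theorem \ref{step} is proved. \hfill$\Box$

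\section{Singular continuous spectrum and the critical exponent}

Let
\[
w(R)=R^{d-2}\quad\mbox{if }d\ge6,\qquad\quad w(R)=R^\alpha\quad\mbox{if }d=4,5,
\]
where in the second case $\alpha>(d+1)/2$ is arbitrary. In that case we take the number $\delta$ of section 3 so small that $(d+1)/2+n\delta<\alpha$.

\begin{prop}\label{drop}
For every $0<\eps\le1$ there is $\delta_0>0$ with the following property. If $V\in C_c^\infty(\R^d)$ and $D(V)\ge\eps$, then for all large $R$ there is $W\in C_c^\infty(\R^d)$, supported in $|x|\ge R-1$, such that
\[
|W|\le\eps,\qquad\nu_W(\infty)\le\eps\,w(R),\qquad D(V+W)\le D(V)-\delta_0 .
\]
The number $\delta_0$ does not depend on $V$.
\end{prop}

\begin{proof}
Let $J_1$ be the set of $E\in J$ with $1-|S_V(E)|^2\ge\eps/(2|J|)$. Then $|J_1|\ge\eps/2$. By the formula in \eqref{defect}, on $J_1$
\begin{equation}\label{compact}
\im F_V\ge\frac{\eps}{8|J|},\qquad|F_V+i|\le\frac{8|J|}\eps .
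\end{equation}
Apply \ref{step} with $\eps'=\min\{\eps/2,\eps/(8|J|)\}$ in place of $\eps$. We choose the parameters as follows.

If $d\ge6$, then \eqref{par1} gives $(K\lambda)^n=\tau^2K^4R^{n-2}$, and \eqref{cost} becomes
\[
|W_R|\le CK^{-2}+\eps/2,\qquad\nu_{W_R}(\infty)\le C\tau K^4R^{d-2}.
\]
Choose first $K$ with $CK^{-2}\le\eps/2$, then $\tau\le\tau_0$ with $C\tau K^4\le\eps$.

If $d=4,5$, take $\tau=\tau_0$. By \eqref{par2}, $K^{-2}\beta^{-2/N}\le R^{-2\delta+2/N}\to0$ and
\[
\nu_{W_R}(\infty)=O\big(R^{(d+1)/2+n\delta}(\log R)^{n/2}\big)=o(w(R)).
\]
In both cases the first two assertions hold for large $R$, and $\tau$ does not depend on $V$.

Put $Z_R=S_{V+W_R}-S_V$. For $F,F'$ in the closed upper half plane,
\[
\Big|\frac{F'-i}{F'+i}-\frac{F-i}{F+i}\Big|\ge\frac{2|F'-F|}{|F+i|\,(|F+i|+|F'-F|)} .
\]
We combine this with \eqref{jump}, \eqref{compact} and the uniform convergence $S_V(E+i/R)\to S_V(E)$ on $J$. It follows that
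\[
\liminf_{R\to\infty}\int_J|Z_R(E+i/R)|^2dE\ge2\delta_0
\]
for some $\delta_0>0$ which does not depend on $V$.

The function $Z_R$ is holomorphic and bounded by $2$, so it is the Poisson integral of its boundary values. Let $P_R$ be the Poisson kernel at height $1/R$. Jensen's inequality gives
\[
\int_J|Z_R(E+i/R)|^2dE\le\int_\R(P_R*{\bf 1}_J)\,|Z_R(E)|^2dE=\int_J|Z_R(E)|^2dE+o(1).
\]
By \ref{weak}, $Z_R\to0$ weakly in $L^2(J)$. Therefore, for large $R$,
\[
D(V+W_R)=D(V)-\int_J|Z_R|^2dE-2\re\int_JZ_R\overline{S_V}\,dE\le D(V)-\delta_0 .
\]
\end{proof}

\begin{theorem}\label{main}
Let $d\ge4$. There is a real $V\in C^\infty(\R^d)$ with $V(x)\to0$ as $|x|\to\infty$ and
\[
\nu_V(R)=o(w(R))
\]
such that $\sigma_{ess}(H_V)=[0,\infty)$ and the spectrum of $H_V$ in $(0,\infty)$ is purely singular continuous. In particular $\sigma_{ac}(H_V)=\emptyset$.
\end{theorem}

\begin{proof}
Consider the pairs $(f,J)$, where $f$ runs through a countable set of nonzero real test functions which is total in $L^2(\R^d)$, and $J=[1/l,l]$, $l=2,3,\dots$. Arrange them in a sequence in which every pair occurs infinitely often. We construct potentials $V_m\in C_c^\infty$ with $|V_m|\le1$ and radii $T_m\uparrow\infty$ with $\supp V_m\subset\{|x|<T_m\}$. We start with $V_0=0$ and $T_0=1$.

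At stage $m$ let $D$ and $\mu$ refer to the $m$-th pair. Starting from $V_{m-1}$, apply \ref{drop} with $\eps=1/m$ as long as the defect is at least $1/m$. Each time choose $R$ at least twice as large as the previous radius, and so large that the new support lies outside a ball containing $\{|x|\le T_{m-1}\}$ and all earlier supports. The defect lies in $[0,|J|]$ and drops by $\delta_0$ each time. After finitely many steps we therefore arrive at a potential $V_m$ with $D(V_m)<1/m$.

By \ref{far}, $\mu_{V_m}$ has no atoms in $J$. We claim that, if $T_m$ is large enough, every potential $V$ with $|V|\le1$ and $V=V_m$ on $\{|x|\le T_m\}$ satisfies
\begin{equation}\label{persist}
D(V)<1/m,\qquad\sup_{E\in J}\mu_V(\{E\})<1/m .
\end{equation}
Otherwise there would be a sequence of exceptions converging to $V_m$ locally uniformly, contrary to \ref{weak}. Fixing such a $T_m$ completes stage $m$.

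Let $V=\lim V_m$. It is a locally finite sum of smooth potentials $W_i$ with disjoint supports. They belong to radii $R_i$ with $R_{i+1}\ge2R_i$ and satisfy $|W_i|\le\eps_i$ and $\nu_{W_i}(\infty)\le\eps_iw(R_i)$, where $\eps_i\to0$. So $V$ is smooth and tends to zero, and
\[
\nu_V(R)\le\sum_{R_i\le R+2}\eps_i\,w(R_i)=o(w(R)).
\]
The inequalities \eqref{persist} hold for every $m$. Hence, for each pair $(f,J)$, the measure $\mu_V$ is singular on $J$ and has no atoms there. Since the $f$ form a total set, the spectrum in $(0,\infty)$ is purely singular continuous. Weyl's theorem gives $\sigma_{ess}(H_V)=[0,\infty)$. In particular the negative spectrum is discrete.
\end{proof}

For completeness we include the classical statement in the opposite direction, cf.\ \cite{Co}, \cite{Ku}.

\begin{prop}\label{cook}
If $V$ is bounded and $\int_{|x|\le R}V^2dx=O(R^{\alpha})$ for some $0\le\alpha<d-2$, then $[0,\infty)\subset\sigma_{ac}(H_V)$.
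\end{prop}

\begin{proof}
For a Schwartz function $\psi$ and $|t|\ge1$, the explicit kernel of $e^{it\Delta}$ gives
\[
|e^{it\Delta}\psi(x)|\le C_\psi|t|^{-d/2}(1+|x/t|)^{-d}.
\]
Summing over dyadic shells we get $\|Ve^{it\Delta}\psi\|=O(|t|^{(\alpha-d)/2})$, which is integrable at infinity. By Cook's criterion the wave operators exist. So a part of $H_V$ is unitarily equivalent to $-\Delta$.
\end{proof}

Since $\int_{|x|\le R}V^2dx\le\|V\|_\infty^2\,\nu_V(R)$, we infer from \ref{main} and \ref{cook}

\begin{coro}
{\bf a)} $\alpha_d=d-2$ for all $d\ge5$, and $2\le\alpha_4\le5/2$.

{\bf b)} Let $d\ge6$. The condition $\nu_V(R)=O(R^\alpha)$ implies $\sigma_{ac}(H_V)\ne\emptyset$ for all bounded $V$ if and only if $\alpha<d-2$. \hfill$\Box$
\end{coro}

\begin{remarks}
{\rm
{\bf 1.} Let $d\ge5$ and $0<p\le2$, and consider bounded potentials with $\int|V|^p(1+|x|)^{-\alpha}dx<\infty$. By \ref{cook} and \ref{main}, this condition guarantees absolutely continuous spectrum if $\alpha<d-2$ and does not if $\alpha>d-2$. So the critical weight is the same for all these $p$.

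{\bf 2.} For $d=5$ we have not decided the case $\nu_V(R)=O(R^3)$. For $d=4$ the first condition in \eqref{small} forces $\gamma=O(1)$. By \eqref{scale} the number of tubes is then at least of order $R^{3/2}$, so our construction cannot go below the exponent $5/2$. Whether $\alpha_4=5/2$ remains open.
}
\end{remarks}

\end{document}
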